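\documentclass[onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\bo}[1]{{\bm{#1}}}
\newcommand{\cS}{\mathcal S}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }

\title{Compression of Small Sets with Nearly Optimal Bit-Probe Access}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many bits are needed to store an $n$-element subset of an $m$-element universe if every membership query must be answered by reading $t$ bits? When $n$ is large compared with $t$, the known bounds place the exponent of $m$ between $1/(t-1)$ and $2/(t+1)$. We remove this factor-of-two gap for sets of polylogarithmic size. For $n=o(\log m)$ and every fixed $t\geq3$, we show that $m^{1/(t-2)+o(1)}$ bits suffice, which matches the lower bound to within a single probe. For $n$ up to any fixed power of $\log m$, we show that the optimal exponent is asymptotic to $1/t$ as $t$ grows. For constant $n$, we give fully explicit schemes whose exponent is arbitrarily close to $1/(t-2)$. The gap remains open for larger sets.
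\end{abstract}

\section{Introduction}

Let $\cS$ be a subset of
\[
[m]=\{1,\ldots,m\}
\]
with at most $n$ elements. The set membership problem asks for an $s$-bit representation of $\cS$ from which every question ``is $y$ in $\cS$?'' can be answered, deterministically and without error, by reading at most $t$ bits. The address of a probe may depend on the bits already read. Let $s(m,n,t)$ be the smallest $s$ for which this is possible.

Suppose that $t$ is fixed and $n=m^{o(1)}$. Buhrman, Miltersen, Radhakrishnan, and Venkatesh~\cite{bmrv} showed that the exponent of $m$ in $s(m,n,t)$ lies between $1/t$ and about $4/t$. Garg and Radhakrishnan~\cite{gr15,gr17} improved both sides. For odd $t\geq3$ and $n\to\infty$, their bounds read
\begin{equation}\label{eq:known}
m^{\frac1{t-1}-o(1)}\leq s(m,n,t)\leq m^{\frac2{t+1}+o(1)}.
\end{equation}
The exponents agree at $t=3$, but their ratio tends to two as $t$ grows. These are still the bounds recorded in the recent account~\cite{dgpr}.

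This paper shows that, for small sets, the lower bound is essentially the right one. When $n=o(\log m)$, we replace the exponent $2/(t+1)$ by $1/(t-2)$. When $n$ is polylogarithmic in $m$, we replace it by $(1+\varepsilon_t)/t$, where $\varepsilon_t\to0$ as $t\to\infty$.

Our starting point is an idea that Chandar, Tchamkerten, and Vatedka~\cite{ctv} developed for private compression. They fix a few partitions of the coordinates and write every sparse vector as a sum of components, each having at most one nonzero entry per block of some partition. Their decoder reads all the components. We construct a decomposition in which $t-2$ stored bits tell the decoder which single component to read. These selector bits are constrained only at a few memory locations, whose addresses lie in a low-dimensional real subspace. We fill the other locations according to their side of a hyperplane through that subspace. A signed sum of the probed addresses then reveals, with one more probe, whether all of them lay in the subspace.

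\subsection*{Related work}

\emph{Bit-probe membership.}
See~\cite{survey} for a survey. Alon and Feige~\cite{af} studied two, three, and four probes. Exponents close to $1/t$ were known when $t$ is allowed to grow with $n$~\cite{rss,lmnr,drv}. For instance, Lewenstein \emph{et al.}~\cite{lmnr} obtain the exponent
\[
\frac1{t-\min\{2\lfloor\log n\rfloor,\,n-3/2\}},
\]
which gives nothing once $n$ is large in terms of $t$.\footnote{Logarithms are binary throughout.} Recent work removes a logarithmic factor from the non-adaptive upper bound, whose exponent stays near $2/t$~\cite{baig}, and attains the exponent $1/t$ with quantum probes~\cite{dgpr}.

The closest earlier construction is the one behind~\eqref{eq:known}. It spends about half of its probes on rejecting most non-members, and the other half on separating the members from the non-members that survive. In our scheme the same probes do both jobs.

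\emph{Matchings, lattices, and tries.}
Hall's theorem was used to allocate memory locations in~\cite{af,gr15}. Our use of it resembles the matching argument for satisfiability in~\cite{al}. Viewing numbers as points of a high-dimensional lattice cube, so that sums have short descriptions and convexity excludes unwanted solutions, goes back to Behrend~\cite{behrend}. We also use the distinction between heavy and light children in a tree~\cite{st}, and the device of storing the index of an expander edge in place of a pointer, which appears in~\cite{dgpr}.

\subsection*{Paper organization}

Section~\ref{sec:main} fixes the model and gives the main theorem with its consequences. Section~\ref{sec:proof} proves it, for $n\leq\log m$ first and for polylogarithmic $n$ afterwards. Section~\ref{sec:explicit} makes the construction explicit when $n$ is constant, and Section~\ref{sec:concl} lists what remains open. Two probabilistic lemmas are proved in the appendices.

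\section{Preliminaries and main result}\label{sec:main}

We use the standard model of~\cite{bmrv,gr15}, extended so that each stored element may carry a short value.

\begin{definition}[Dictionary]
A \emph{$(q,k,b)$-dictionary} with $s$ bits and $t$ probes consists of:
\begin{itemize}
\item an encoder that assigns a string in $\{0,1\}^s$ to each function $f:[q]\to\{0,1\}^b$ that is nonzero on at most $k$ points, called the \emph{keys};
\item for each $y\in[q]$, a deterministic decision tree of depth at most $t$ that reads bits of this string and outputs $f(y)$.
\end{itemize}
The decision trees do not depend on $f$.
\end{definition}

\begin{definition}[Membership scheme]
A \emph{membership scheme} is an $(m,n,1)$-dictionary, applied to the indicator function of $\cS$. The quantity $s(m,n,t)$ is the least number of bits of a membership scheme with $t$ probes.
\end{definition}

We compare our schemes with two published lower bounds. For fixed $t$, fixed $\varepsilon>0$, and $1\leq n\leq m^{1-\varepsilon}$, we have~\cite{bmrv}
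\begin{equation}\label{eq:bmrv}
s(m,n,t)=\Omega\bigl(m^{1/t}n^{1-1/t}\bigr).
\end{equation}
For $t\geq3$, $n\geq4^t$, and large $m$, we have~\cite[Result~5]{gr15}
\begin{equation}\label{eq:gr}
s(m,n,t)\geq\frac1{15}\,m^{\frac1{t-1}\left(1-\frac{4^t}{n}\right)}.
\end{equation}
The main result is that these bounds can nearly be met.

\begin{theorem}\label{main}
Fix an integer $t\geq3$.
\begin{itemize}
\item[i.] For $1\leq n\leq\log m$,
\[
s(m,n,t)\leq m^{\frac1{t-2}}\cdot2^{O(\sqrt{n\log m})},
\]
where the implied constant depends only on $t$. The decoder makes $t-2$ probes in parallel, and then two more in parallel.
\item[ii.] Fix an integer $K\geq1$ such that $\tau=t/K\geq\tau_0$. For all sufficiently large $m$ and all $n\leq(\log m)^K$,
\[
s(m,n,t)\leq m^{\frac1t\left(1+C\sqrt{(\log\tau)/\tau}\right)}.
\]
Here $\tau_0$ and $C$ are absolute constants.
\end{itemize}
\end{theorem}

Part i and~\eqref{eq:gr} determine, up to one probe, the query cost of any polynomial space budget.

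\begin{corollary}[Within one probe]
Let $n\to\infty$ with $n=o(\log m)$. For every fixed $t\geq3$,
\[
m^{\frac1{t-1}-o(1)}\leq s(m,n,t)\leq m^{\frac1{t-2}+o(1)}.
\]
Hence, for fixed $0<\alpha<1/2$, the least $t$ for which $s(m,n,t)\leq m^{\alpha+o(1)}$ is either $\lceil1/\alpha\rceil+1$ or $\lceil1/\alpha\rceil+2$.
\end{corollary}

For example, space $m^{1/10+o(1)}$ takes $11$ or $12$ probes, whereas the upper bound in~\eqref{eq:known} uses $19$. The new exponent is smaller than $2/(t+1)$ for every $t\geq6$.

Part ii and~\eqref{eq:bmrv} determine the leading term of the exponent for all sets of polylogarithmic size.

\begin{corollary}[Asymptotic exponent]
For every fixed $K$ and every sequence $n=n(m)$ with $1\leq n\leq(\log m)^K$,
\[
\lim_{t\to\infty}\ t\cdot\limsup_{m\to\infty}\frac{\log s(m,n,t)}{\log m}=1,
\]
and the same holds with $\liminf$ in place of $\limsup$.
\end{corollary}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

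We write an element of the universe as a word $\bo y=(y_1,\ldots,y_r)$ over an alphabet $\Sigma$ of size $\sigma$, and call the $y_j$ its \emph{digits}. The argument has four parts.
\begin{itemize}
\item Section~\ref{sec:decomp} takes a small set of digits $V\subseteq\Sigma$ and decomposes $V^r$ into block-sparse components. The component of a word is found by reading one bit per digit.
\item Section~\ref{sec:sum} shows that the same $r$ bits, and one more, decide whether the word lies in $V^r$.
\item Section~\ref{sec:dict} combines the two and proves part i.
\item Section~\ref{sec:trie} places the resulting dictionaries at the nodes of a trie and proves part ii.
\end{itemize}

\subsection{Block-sparse decomposition with a local selector}\label{sec:decomp}

For each \emph{pattern} $p\in\{0,1\}^r$, fix a map
\[
g_p:\Sigma^r\to[M],
\]
viewed as a partition of $\Sigma^r$ into $M$ blocks. A \emph{link} is a pair $(p,\{\bo x,\bo y\})$ with $\bo x\neq\bo y$. It is a \emph{collision} if $g_p(\bo x)=g_p(\bo y)$. A set of links is \emph{acyclic} if, for every $p$, its links of pattern $p$ form a forest on $\Sigma^r$.

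\begin{definition}[Admissible partitions]
The family $\{g_p\}$ is \emph{$F$-admissible} if, for all nonempty $U_1,\ldots,U_r\subseteq\Sigma$ of size at most $F$, every acyclic set of collisions between words of the box $U_1\times\cdots\times U_r$ has at most $|U_1|+\cdots+|U_r|$ members.
\end{definition}

Admissible families need little more than $\sigma$ blocks when $F$ is small, although there are $\sigma^r$ words. The proof is in Appendix~A.

\begin{lemma}[Existence of admissible partitions]\label{lem:adm}
For all positive integers $r,\sigma,F$, there is an $F$-admissible family with $M=r2^{r+1}\sigma F^{2r}$.
\end{lemma}

Given $\{0,1\}$-valued functions $\chi_1,\ldots,\chi_r$ of a digit, the pattern of a word is
\[
\chi(\bo y)=\bigl(\chi_1(y_1),\ldots,\chi_r(y_r)\bigr).
\]

\begin{proposition}[Decomposition with a local selector]\label{prop:sel}
Let $\{g_p\}$ be $F$-admissible, and let $V\subseteq\Sigma$ have at most $F$ elements. There are functions $\chi_1,\ldots,\chi_r:V\to\{0,1\}$ such that
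\begin{equation}\label{eq:addr}
\bo y\longmapsto\bigl(\chi(\bo y),\,g_{\chi(\bo y)}(\bo y)\bigr)
\end{equation}
is injective on $V^r$.
\end{proposition}

\begin{proof}
Form a bipartite graph whose left vertices are the pairs $(\bo y,p)\in V^r\times\{0,1\}^r$. There are two kinds of right vertices: \emph{blocks} $(p,z)\in\{0,1\}^r\times[M]$ and \emph{cells} $(j,u)\in[r]\times V$. Join $(\bo y,p)$ to the block $(p,g_p(\bo y))$ and to the $r$ cells $(j,y_j)$.

We check Hall's condition. Let $\mathcal A$ be a nonempty set of left vertices. Let $\beta$ be the number of blocks adjacent to $\mathcal A$, and let $U_j$ be the set of $j$th digits that occur in $\mathcal A$. Then $\mathcal A$ has exactly $\beta+\sum_j|U_j|$ neighbors. The members of $\mathcal A$ adjacent to a given block have the same pattern and distinct words. Link one of these words to each of the others. Doing so for all $\beta$ blocks yields $|\mathcal A|-\beta$ collisions in $U_1\times\cdots\times U_r$. For each pattern they form vertex-disjoint stars, so they are acyclic. Admissibility gives
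\[
|\mathcal A|\leq\beta+\sum_{j=1}^r|U_j|.
\]
Hence some matching covers all the left vertices.

If the cell $(j,u)$ is matched to $(\bo y,p)$, set $\chi_j(u)=1-p_j$. If it is unmatched, set $\chi_j(u)=0$. Now take $\bo y\in V^r$ and let $p=\chi(\bo y)$. The vertex $(\bo y,p)$ cannot be matched to a cell $(j,y_j)$, since we would then have $\chi_j(y_j)\neq p_j$. It is therefore matched to its block, which is the image of $\bo y$ under~\eqref{eq:addr}. Distinct left vertices have distinct partners, and injectivity follows.
\end{proof}

\begin{remark}
For a function $f$ supported on $V^r$, let $f_p$ agree with $f$ on the words of pattern $p$ and vanish elsewhere. Then $f=\sum_pf_p$, and $f_p$ has at most one nonzero entry in each block of $g_p$. This is a decomposition of the kind used in~\cite{ctv}. The additional property is that the component relevant to $\bo y$ is identified by the $r$ bits $\chi_j(y_j)$.
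\end{remark}

\subsection{The signed-sum test}\label{sec:sum}

Proposition~\ref{prop:sel} says nothing about words outside $V^r$, so the decoder must recognize them. Testing each digit separately would cost $r$ more probes. We avoid this cost by choosing the values of the $\chi_j$ outside $V$, which are still free.

For integers $B\geq2$ and $N\geq1$, take
\[
\Sigma=\{0,\ldots,B-1\}^N\subseteq\mathbb R^N,\qquad\sigma=B^N.
\]
Given $\chi_1,\ldots,\chi_r:\Sigma\to\{0,1\}$, define the \emph{signed sum}
\[
\psi(\bo y)=\sum_{j=1}^r(-1)^{\chi_j(y_j)}\,y_j\in\mathbb Z^N.
\]
Each coordinate of $\psi(\bo y)$ has absolute value at most $r(B-1)$. Thus $\psi(\bo y)$ lies in a fixed set $\Gamma\subseteq\mathbb Z^N$ with
\begin{equation}\label{eq:range}
|\Gamma|\leq(2rB)^N=(2r)^N\sigma.
\end{equation}

\begin{proposition}[Signed-sum test]\label{prop:sum}
Let $W$ be a linear subspace of $\mathbb R^N$, and let $V=\Sigma\cap W$. Then $|V|\leq B^{\dim W}$. Moreover, any functions $\chi_1,\ldots,\chi_r:V\to\{0,1\}$ can be extended to $\Sigma$ so that, for every $\bo y\in\Sigma^r$,
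\[
\psi(\bo y)\in W\quad\Longleftrightarrow\quad\bo y\in V^r.
\]
\end{proposition}

\begin{proof}
The projection onto a suitable set of $\dim W$ coordinates is injective on $W$. This gives the bound on $|V|$.

Choose a linear form $\lambda:\mathbb R^N\to\mathbb R$ that vanishes on $W$ and at no point of $\Sigma\setminus W$. Such a form exists. Indeed, among the forms that vanish on $W$, those that also vanish at a given $u\notin W$ make up a proper subspace, and a real vector space is not a finite union of proper subspaces. For $u\in\Sigma\setminus V$ and every $j$, set
\[
\chi_j(u)=\begin{cases}0&\text{if }\lambda(u)>0,\\1&\text{if }\lambda(u)<0.\end{cases}
\]
Then $(-1)^{\chi_j(u)}\lambda(u)=|\lambda(u)|$ for all $u\in\Sigma$. For $u\in V$ both sides are zero, whatever the prescribed value of $\chi_j(u)$. Consequently,
\begin{equation}\label{eq:abs}
\lambda(\psi(\bo y))=\sum_{j=1}^r|\lambda(y_j)|.
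\end{equation}
If $\psi(\bo y)\in W$, the left side of~\eqref{eq:abs} is zero. Every $\lambda(y_j)$ is then zero, and so $\bo y\in V^r$. Conversely, if $\bo y\in V^r$, then $\psi(\bo y)$ is a signed sum of vectors of $W$ and lies in $W$.
\end{proof}

To see the role of the signs, let $W$ be the diagonal of $\mathbb R^2$. The digits $(2,0)$ and $(0,2)$ lie outside $W$, but their ordinary sum lies in $W$. They are on opposite sides of the diagonal, so their signed sum is $\pm(2,-2)$, which is not in $W$.

\subsection{Two dictionaries}\label{sec:dict}

The first dictionary below proves part i. The second uses about twice as many probes but allows more keys, and is needed for part ii.

\begin{proposition}[Dictionaries]\label{prop:dict}
Fix integers $r,b\geq1$, and let $q\geq2$ and $k\geq1$.
\begin{itemize}
\item[a.] If $k\leq\log q$, there is a $(q,k,b)$-dictionary with $r+1+b$ probes and $q^{1/r}2^{O(\sqrt{k\log q})}$ bits. The probes form two parallel rounds, of sizes $r$ and $1+b$.
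\item[b.] For every $k$, there is a $(q,k,b)$-dictionary with $2r+b$ probes and $O(q^{1/r}k^{2r})$ bits.
\end{itemize}
The implied constants depend only on $r$ and $b$.
\end{proposition}

\begin{proof}
We begin with a. Set
\[
N=\bigl\lceil\sqrt{k\log q}\,\bigr\rceil,\qquad B=\bigl\lceil q^{1/(rN)}\bigr\rceil,\qquad F=B^{rk},
\]
and let $\Sigma$ be as in Section~\ref{sec:sum}. Since $\sigma^r\geq q$, we may regard $[q]$ as a subset of $\Sigma^r$ and extend $f$ by zero. Fix an $F$-admissible family given by Lemma~\ref{lem:adm}. None of these choices depends on $f$.

\step{Encoding.}
Let $W$ be the real span of all the digits of all the keys, and let $V=\Sigma\cap W$. Every key lies in $V^r$. Since $\dim W\leq rk$, we have $|V|\leq F$. Choose $\chi_1,\ldots,\chi_r$ on $V$ by Proposition~\ref{prop:sel}, and extend them to $\Sigma$ by Proposition~\ref{prop:sum}. Store:
\begin{itemize}
\item the \emph{selector tables} $\chi_1,\ldots,\chi_r$, of $\sigma$ bits each;
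\item a \emph{test table} $T$, indexed by $\Gamma$, with $T[w]=1$ if and only if $w\in W$;
\item a \emph{data table} $D$, indexed by $\{0,1\}^r\times[M]$, with $b$ bits per entry. For each $\bo y\in V^r$, it holds $f(\bo y)$ at the address~\eqref{eq:addr}. All other entries are zero.
\end{itemize}
The data table is well defined because~\eqref{eq:addr} is injective on $V^r$.

\step{Decoding.}
On query $\bo y$, read the $r$ bits $p_j=\chi_j(y_j)$. Then read
\[
T\Bigl[\,\sum_{j=1}^r(-1)^{p_j}y_j\Bigr]\qquad\text{and}\qquad D\bigl[p,g_p(\bo y)\bigr].
\]
Output the entry of $D$ if the test bit is one, and zero otherwise. Both addresses are computed from $\bo y$ and $p$ alone, so the decoder needs no knowledge of $W$.

If $\bo y\in V^r$, the test bit is one and the entry of $D$ is $f(\bo y)$. If $\bo y\notin V^r$, the test bit is zero by Proposition~\ref{prop:sum}, and $f(\bo y)=0$ because $\bo y$ is not a key. The output is correct in both cases.

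\step{Space complexity.}
By~\eqref{eq:range} and Lemma~\ref{lem:adm}, the number of bits is at most
\begin{equation}\label{eq:space}
r\sigma+(2r)^N\sigma+b2^rM=\sigma\Bigl(r+(2r)^N+br2^{2r+1}B^{2r^2k}\Bigr).
\end{equation}
Since $B\leq2q^{1/(rN)}$, we have $\sigma\leq2^Nq^{1/r}$. Using also $k\leq\log q$,
\[
k\log B\leq k+\frac{k\log q}{rN}\leq2\sqrt{k\log q}.
\]
Hence~\eqref{eq:space} is at most $q^{1/r}2^{O(\sqrt{k\log q})}$, which proves a.

\smallskip
For b, let $\Sigma$ be any alphabet of size $\sigma=\lceil q^{1/r}\rceil$, let $F=rk$, and let $V$ be the set of digits of the keys. Store the selector tables of Proposition~\ref{prop:sel}, extended by zero, and the data table as above. In place of $T$, store the indicator vector of $V$. The decoder reads it at $y_1,\ldots,y_r$ to decide whether $\bo y\in V^r$, and otherwise proceeds as before. This takes $2r+b$ probes and $(r+1)\sigma+b2^rM=O(q^{1/r}k^{2r})$ bits.
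\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.i]
Apply Proposition~\ref{prop:dict}.a with $q=m$, $k=n$, $b=1$, and $r=t-2$.
\end{proof}

\subsection{Sets of polylogarithmic size}\label{sec:trie}

With more keys, the digits may span all of $\mathbb R^N$, and the signed-sum test then rejects nothing. We therefore cut each key into $L$ pieces and arrange that all but a few pieces are looked up in dictionaries with few keys.

\begin{proposition}[Trie of dictionaries]\label{prop:trie}
Fix integers $r\geq2$ and $K,L\geq1$, and let $b=\lceil\log(8r^2+1)\rceil$. For large $m$ and $n\leq(\log m)^K$, there is a membership scheme with at most
\[
L(r+1+b)+2K(2r+b)
\]
probes and at most $m^{\frac{1+1/r}{rL}+o(1)}$ bits.
\end{proposition}

Before proving this proposition, we deduce the second part of the theorem from it.

\begin{proof}[Proof of Theorem~\ref{main}.ii]
Let $\eta=\sqrt{(\log\tau)/\tau}$, and choose
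\[
r=\bigl\lceil\sqrt{\tau\log\tau}\,\bigr\rceil,\qquad L=\left\lfloor\frac{t-2K(2r+b)}{r+1+b}\right\rfloor.
\]
We have $b=O(\log\tau)$. Therefore each of the ratios $(1+b)/r$, $2K(2r+b)/t$, and $(r+1+b)/t$ is $O(\eta)$, with absolute implied constants. It follows that
\[
rL\geq\frac r{r+1+b}\bigl(t-2K(2r+b)-(r+1+b)\bigr)\geq(1-O(\eta))\,t.
\]
In particular, $r\geq2$ and $L\geq1$ if $\tau_0$ is large enough. Proposition~\ref{prop:trie} gives a scheme with at most $t$ probes and $m^{(1+O(\eta))/t+o(1)}$ bits. Since $\eta/t$ is a fixed positive number, the $o(1)$ term is absorbed, for large $m$, by adding one to the constant in $O(\eta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trie}]
Let $q=\lceil m^{1/L}\rceil$, and regard $[m]$ as a subset of $[q]^L$. The nodes at level $i$ of the \emph{trie} of $\cS$ are the length-$i$ prefixes of the elements of $\cS$. The empty prefix is always included as the root. The \emph{weight} of a node is the number of elements of $\cS$ that extend it.

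\step{Heavy and light nodes.}
Let $H=\lceil\sqrt{\log m}\,\rceil$. A non-root node is \emph{heavy} if its weight is at least $1/H$ times that of its parent, and \emph{light} otherwise. Every node has at most $H$ heavy children. Along a path from the root, the weight never increases, and it drops by a factor larger than $H$ at each light node. Since
\[
n\leq(\log m)^K\leq H^{2K},
\]
such a path contains at most $2K$ light nodes.

\step{Short names through peeling.}
We cannot reserve memory for every possible prefix, nor can the decoder afford to read a pointer. Instead, we give each node a short name that the decoder can compute from $b$ stored bits. The names come from the following variant of the peeling decomposition of~\cite{ctv}, proved in Appendix~B.

\begin{lemma}[Peeling]\label{lem:peel}
Let $d\geq8$ and $Z,n\geq1$ be integers, and let $P=\lceil32nZ^{4/d}\rceil$. There are maps $h_1,\ldots,h_d:[Z]\to[P]$ with the following property. For every $\mathcal A\subseteq[Z]$ with $|\mathcal A|\leq n$, there is a function $\kappa:\mathcal A\to[d]$ such that $a\mapsto(\kappa(a),h_{\kappa(a)}(a))$ is injective on $\mathcal A$.
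\end{lemma}

Apply the lemma with $d=8r^2$ and $Z=q^2$, so that $P=\lceil32nq^{1/r^2}\rceil$. A \emph{name} is an element of $[d]\times[P]$. For large $m$ we have $dP\leq q$, so the pairs made of a name and a symbol of $[q]$ can be identified, once and for all, with distinct elements of $[Z]$.

Give the root a fixed name. Suppose that the nodes at level $i-1$ have distinct names. Represent a node at level $i$ by the pair
\[
a=(\text{name of its parent},\ \text{its last symbol}).
\]
These pairs are distinct, and there are at most $n$ of them. Lemma~\ref{lem:peel} assigns an \emph{index} $\kappa(a)\in[d]$ to each. We name the node $(\kappa(a),h_{\kappa(a)}(a))$. The names at level $i$ are again distinct. The name of a node is determined by its index, its last symbol, and the name of its parent.

\step{Encoding.}
Write each index as a nonzero $b$-bit string. For every $i\in[L]$ and every possible name $\nu$, reserve two dictionaries with universe $[q]$:
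\begin{itemize}
\item a \emph{heavy dictionary} for $H$ keys, given by Proposition~\ref{prop:dict}.a, which applies because $H\leq\log q$ for large $m$;
\item a \emph{light dictionary} for $n$ keys, given by Proposition~\ref{prop:dict}.b.
\end{itemize}
If some node at level $i-1$ has name $\nu$, the heavy dictionary maps the last symbol of each of its heavy children to the index of that child. The light dictionary does the same for its light children. All other symbols are mapped to zero. If there is no such node, both dictionaries store the zero function.

\step{Decoding.}
On query $(y_1,\ldots,y_L)\in[q]^L$, start with the name of the root. At step $i=1,\ldots,L$, with current name $\nu$, look up $y_i$ in the heavy dictionary of $(i,\nu)$. If the result is zero and fewer than $2K$ light lookups have been made so far, look up $y_i$ in the light dictionary of $(i,\nu)$. If no nonzero index has been obtained at this step, reject. Otherwise compute the next name from $\nu$, $y_i$, and the index. Accept if all $L$ steps are completed.

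By induction on $i$, if step $i$ is completed, then $(y_1,\ldots,y_i)$ is a node, the decoder holds its name, and the number of light lookups made equals the number of light nodes on the path to it. An accepted word is therefore a node at level $L$, that is, an element of $\cS$. Conversely, the path to an element of $\cS$ has at most $2K$ light nodes. Every light lookup that it needs is thus performed, and the element is accepted.

The decoder makes at most $L$ heavy lookups, of $r+1+b$ probes each, and at most $2K$ light lookups, of $2r+b$ probes each. This is the stated number of probes.

\step{Space complexity.}
A heavy dictionary occupies at most $q^{1/r}2^{O((\log m)^{3/4})}$ bits, and a light one $O(q^{1/r}n^{2r})$ bits. Both quantities are $q^{1/r}m^{o(1)}$. There are $LdP=q^{1/r^2}m^{o(1)}$ dictionaries of each kind. The total is at most
\[
q^{1/r+1/r^2}\,m^{o(1)}=m^{\frac{1+1/r}{rL}+o(1)}.\qedhere
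\]
\end{proof}

\section{Explicit schemes for sets of constant size}\label{sec:explicit}

Call a scheme \emph{fully explicit} if two tasks can be carried out deterministically in time polynomial in $\log m$: running the decoder, and computing any requested stored bit from the list of elements of $\cS$. The explicit schemes of~\cite{lmnr,drv} require $t$ to grow with $n$. The next result has no such requirement.

\begin{theorem}\label{thm:explicit}
Fix $t\geq3$, $n\geq1$, and $\varepsilon>0$. There is a fully explicit membership scheme with $t$ probes and $O\bigl(m^{\frac1{t-2}+\varepsilon}\bigr)$ bits.
\end{theorem}

The only random ingredient in Theorem~\ref{main}.i is the admissible family. We replace it by polynomials whose coefficients behave as if they were algebraically independent. Imitating independence by rapidly growing powers is a classical device in algebraic complexity; see, e.g.,~\cite{strassen}.

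Identify $\Sigma$ with the field $\mathbb F_{2^\ell}=\mathbb F_2(\theta)$, and consider
\begin{equation}\label{eq:poly}
g_p(\bo y)=\sum_{a\in\{0,\ldots,F-1\}^r}c_{p,a}\,y_1^{a_1}\cdots y_r^{a_r},\qquad p\in\{0,1\}^r.
\end{equation}
These maps take values in the field, so $M=\sigma=2^\ell$. List their $J=2^rF^r$ coefficients in a fixed order as $\bo c=(c_1,\ldots,c_J)$.

\begin{lemma}[Explicit admissible partitions]\label{lem:explicit}
For all $r,F\geq1$ there is an integer $E\geq2$ such that, for every $\ell\geq E^J$, the family~\eqref{eq:poly} with $c_i=\theta^{E^{i-1}}$ is $F$-admissible.
\end{lemma}

\begin{proof}
A violation of admissibility consists of a box with side sizes $v_1,\ldots,v_r\leq F$ and an acyclic set of $v+1$ collisions in it, where $v=\sum_jv_j$. Enumerate the $j$th side as $z_{j,1},\ldots,z_{j,v_j}$. The \emph{type} of the violation records the side sizes and, for each collision, its pattern and the positions of its two words in the box. There are finitely many possible types, and they do not depend on $\ell$.

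\step{Step 1: each type forces an equation on the coefficients.}
Fix a type, and treat the $v$ digits $\bo z=(z_{j,i})$ and the coefficients $\bo c$ as indeterminates. The collisions give equations
\[
\phi_1(\bo z,\bo c)=\cdots=\phi_{v+1}(\bo z,\bo c)=0,
\]
where each $\phi_i\in\mathbb F_2[\bo z,\bo c]$ has the form $g_p(\bo x)-g_p(\bo y)$ and is a linear form in $\bo c$. The digits within each side are distinct exactly when
\[
\Delta(\bo z)=\prod_j\prod_{i<i'}(z_{j,i}-z_{j,i'})\neq0.
\]

Take any $\bo z$ with $\Delta(\bo z)\neq0$, over any field of characteristic two. By Lagrange interpolation in each variable, the values of the $2^r$ polynomials~\eqref{eq:poly} on the box can be prescribed arbitrarily through the choice of $\bo c$. The differences along the edges of a forest can then be prescribed arbitrarily too. Hence the $v+1$ linear forms $\phi_i(\bo z,\cdot)$ are linearly independent.

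Suppose that the equations had a solution $\bo z$ with $\Delta(\bo z)\neq0$ in the algebraic closure of the rational function field $\mathbb F_2(\bo c)$. Then $\bo c$ would satisfy $v+1$ independent linear equations over $\mathbb F_2(\bo z)$. The transcendence degree of $\mathbb F_2(\bo z,\bo c)$ over $\mathbb F_2$ would be at most
\[
v+\bigl(J-(v+1)\bigr)=J-1.
\]
This is impossible, since the field contains the $J$ indeterminates $c_i$. By Hilbert's Nullstellensatz, some power $\Delta^e$ therefore lies in the ideal generated by the $\phi_i$ in $\mathbb F_2(\bo c)[\bo z]$. Clearing denominators gives a nonzero $Q\in\mathbb F_2[\bo c]$ such that $Q\Delta^e$ lies in the ideal generated by the $\phi_i$ in $\mathbb F_2[\bo z,\bo c]$. Thus, for every $\ell$, any coefficient vector over $\mathbb F_{2^\ell}$ that admits a violation of this type is a zero of $Q$.

\step{Step 2: the chosen coefficients satisfy none of these equations.}
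Let $Q^*$ be the product of the polynomials $Q$ over all types. Choose $E\geq2$ larger than the degree of $Q^*$ in each variable. The substitution $c_i=X^{E^{i-1}}$ sends distinct monomials of $Q^*$ to distinct powers of $X$. It therefore yields a nonzero polynomial in $\mathbb F_2[X]$ of degree less than $E^J\leq\ell$. Since $\theta$ has degree $\ell$ over $\mathbb F_2$, it is not a root. Hence no violation occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $r=t-2$. Fix a power of two $B$ with $B^\varepsilon\geq2r$, and let $F=B^{rn}$. Both are constants, and so are $J$ and $E$. Let $N$ be the least positive integer with $B^{rN}\geq m$, so that $\sigma=B^N\leq Bm^{1/r}$, and let $\ell=N\log B$. We may assume that $\ell\geq E^J$, since the finitely many other values of $m$ are handled by storing the indicator vector of $\cS$.

An irreducible polynomial of degree $\ell$ over $\mathbb F_2$ can be found deterministically in time polynomial in $\ell$~\cite{shoup}; let $\theta$ be a root. We use the binary expansion of a digit in two ways: as a point of $\{0,\ldots,B-1\}^N$ in the signed sum, and as an element of $\mathbb F_2(\theta)$ in~\eqref{eq:poly}. No compatibility between the two is required. The construction of Proposition~\ref{prop:dict}.a, with these parameters and the family of Lemma~\ref{lem:explicit}, uses $t$ probes and at most
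\[
r\sigma+(2r)^N\sigma+2^r\sigma=O(\sigma^{1+\varepsilon})=O\bigl(m^{1/r+\varepsilon}\bigr)
\]
bits. The decoder computes one signed sum and evaluates one polynomial of constant degree.

It remains to compute the stored bits. Gaussian elimination gives an integer matrix $A$ with kernel $W$, at most $N$ rows, and entries of bit length polynomial in $N$. Let $\Lambda=2+2NB\max_{i,j}|A_{ij}|$, and take
\[
\lambda(u)=\sum_i\Lambda^i(Au)_i.
\]
For $u\in\Sigma$, the integers $(Au)_i$ have absolute value less than $\Lambda/2$, so $\lambda(u)=0$ only if $Au=0$. Thus $\lambda$ is as required in Proposition~\ref{prop:sum}. The set $V$ is listed by trying the at most $F$ assignments to a set of $\dim W$ coordinates that determine a point of $W$. Apart from isolated vertices, the graph in Proposition~\ref{prop:sel} has constant size, so a canonical matching is found quickly. Any bit of $\chi_j$, $T$, or $D$ now follows from $A$, $\lambda$, and this matching in time polynomial in $\log m$.
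\end{proof}

\section{Concluding Remarks}\label{sec:concl}

For sets of polylogarithmic size, the exponent $1/t$ in the lower bound of Buhrman \emph{et al.}\ is asymptotically correct. For sets of size $o(\log m)$, the bound of Garg and Radhakrishnan is correct to within one probe. The improvement comes from letting the same bits select a block-sparse component and certify that the query lies in a small box.

Two parts of the problem are not settled here. The first is the last probe. Our decoder uses separate probes for the signed sum and for the data table, and we do not know whether the exponent $1/(t-1)$, which is attained at $t=3$, can be attained for larger $t$.

The second is the case of larger sets. Each signed-sum test serves only a logarithmic number of keys, and the trie keeps the exponent asymptotic to $1/t$ only while $n\leq(\log m)^{o(t)}$. We do not know whether the exponent remains asymptotic to $1/t$ beyond this range. Finally, the constants in our bounds grow quickly with $t$, and those of Theorem~\ref{thm:explicit} also with $n$, so the schemes are of asymptotic interest only.

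\section*{Appendix A: Proof of Lemma~\ref{lem:adm}}

Draw all the values $g_p(\bo y)$ independently and uniformly from $[M]$. If the family is not admissible, then for some $v\geq1$ there is a box with sides of size at most $F$ and $\sum_j|U_j|=v$ that contains an acyclic set of exactly $v+1$ collisions.

Such a box is determined by a $v$-element subset of $[r]\times\Sigma$, so there are at most $(r\sigma)^v$ boxes to consider. Each has at most $F^r$ words, and hence at most $2^rF^{2r}$ links. A fixed acyclic set of $v+1$ links consists entirely of collisions with probability $M^{-(v+1)}$. To see this, root each tree and reveal the values from the root outwards: each link requires a new independent value to equal one already revealed.

By the union bound, the probability of failure is at most
\[
\sum_{v\geq1}(r\sigma)^v\left(\frac{2^rF^{2r}}M\right)^{v+1}
=\sum_{v\geq1}\frac{(r\sigma)^v}{(2r\sigma)^{v+1}}
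\leq\sum_{v\geq1}2^{-(v+1)}=\frac12.
\]
An admissible family therefore exists.

\section*{Appendix B: Proof of Lemma~\ref{lem:peel}}

The argument follows the expansion and peeling steps of~\cite{ctv}, with parameters suited to a constant number of partitions.

Draw all the values $h_i(a)$ independently and uniformly from $[P]$. Fix a set $\mathcal R\subseteq[Z]$ of size $w$, where $1\leq w\leq n$, and reveal the $dw$ values $h_i(a)$, $a\in\mathcal R$, one at a time. Call a value a \emph{repeat} if it equals an earlier value of the same map. Whatever the past, a repeat occurs with probability at most $n/P<1$. The probability of at least $dw/4$ repeats is thus at most
\[
2^{dw}\left(\frac nP\right)^{dw/4}\leq\left(\frac{2^{-d/4}}Z\right)^w.
\]
There are at most $Z^w$ sets of size $w$, and $\sum_{w\geq1}2^{-dw/4}\leq1/3$ since $d\geq8$. We may therefore fix maps for which every nonempty $\mathcal R$ with $|\mathcal R|\leq n$ meets more than $3d|\mathcal R|/4$ of the blocks $h_i^{-1}(z)$, where blocks are counted by their labels $(i,z)$.

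Suppose that $\mathcal R$ meets $\beta$ blocks, of which $\beta_1$ contain exactly one element of $\mathcal R$. Counting incidences gives $d|\mathcal R|\geq\beta_1+2(\beta-\beta_1)$, and so
\[
\beta_1\geq2\beta-d|\mathcal R|>\frac{d|\mathcal R|}2>0.
\]
Thus some element of $\mathcal R$ is alone in one of its blocks.

Given $\mathcal A$, start with $\mathcal R=\mathcal A$. While $\mathcal R$ is nonempty, choose $a\in\mathcal R$ and $i\in[d]$ such that no other element of $\mathcal R$ has the same value under $h_i$. Set $\kappa(a)=i$, and remove $a$ from $\mathcal R$. Suppose that $\kappa(a)=\kappa(a')=i$ and that $a$ was removed before $a'$. Then $a'$ was still in $\mathcal R$ when $a$ was removed, so $h_i(a)\neq h_i(a')$. This proves the required injectivity.

\end{document}
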